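% Claude. Autonomous unpublished manuscript
\magnification=1200
\def\qed{\unskip\kern 6pt\penalty 500\raise -2pt\hbox
{\vrule\vbox to 10pt{\hrule width 4pt\vfill\hrule}\vrule}}
\def\C{{\bf C}}

\centerline{CONVEXITY AND CONTRACTION OF GRACE-LIKE POLYNOMIALS.}
\bigskip\bigskip\noindent
{\leftskip=2cm\rightskip=2cm\sl Abstract. A multiaffine polynomial is called Grace-like if it has no zero at which a circle separates one group of its variables from the other. Ruelle proved that two reduced Grace-like polynomials which agree for $z_1=z_2$ are joined by a segment of such polynomials, and he deduced that the reduced Grace-like polynomials of given degree form a contractible set. We prove this directly from the definition, by following the zero of an affine function of one variable. The geometric input is that a disc is convex. We also give short proofs of Ruelle's characterizations of these polynomials, in which the maximum principle replaces the Tube Theorem.\par}
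\bigskip\bigskip

{\bf 0 Introduction.}
\medskip
Grace's theorem, which is one of the roads to the Lee-Yang circle theorem, concerns the polynomial
$$ P_\Sigma(z_1,\ldots,z_n,w_1,\ldots,w_n)={1\over n!}\sum_\pi\prod_{j=1}^n(z_j-w_{\pi(j)}) $$
where $\pi$ runs over the permutations of $1,\ldots,n$. It says that $P_\Sigma\ne0$ when the $z_i$ lie on one side of a circle and the $w_j$ on the other. Ruelle [10] studied all the multiaffine polynomials with this property, and we use his terminology.
\medskip
A {\it MA-nomial} is a complex polynomial of degree at most 1 in each variable. A {\it circle} is a proper circle or a straight line in $\C$, and its {\it sides} are the two components of its complement. A MA-nomial $P(z_1,\ldots,z_m,w_1,\ldots,w_n)$ is Grace-like, or a {\it G-nomial}, if
\medskip
(G) {\sl $P\ne0$ whenever all the $z_i$ are on one side of some circle, and all the $w_j$ on the other side.}
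\medskip\noindent
A G-nomial is {\it reduced} if $m=n$, it is homogeneous of degree $n$, and $z_1\cdots z_n$ has coefficient 1. These polynomials form a set $G_n$, which contains $\prod_j(z_j-w_j)$. The theory of [10] culminates in the following result (Proposition 14 and Corollary 15 there).
\medskip
{\bf Theorem} (Ruelle).
\medskip
{\sl (a) If $P_0,P_1\in G_n$ agree when $z_i=z_j$, for some pair $i\ne j$, then $G_n$ contains the segment from $P_0$ to $P_1$.
\smallskip
(b) $G_n$ contains $P_\Sigma$, and can be contracted to this point.}
\medskip
Ruelle proves (a) by bringing a polynomial in two variables to normal form, comparing tangent discs with the help of confocal ellipses, and passing to a limit in degenerate cases. He obtains (b) from a flow, as time tends to infinity.
\medskip
Later work deals mostly with {\it stable} polynomials, those without zeros when all variables are in the upper half-plane. The analogue of (a) in which $P_1$ is $P_0$ with two variables exchanged is due to Borcea, Br\"and\'en and Liggett [3]. It was reproved by Liggett [5] using inequalities between coefficients, and by Borcea and Br\"and\'en [2] using harmonic functions; see also [11]. The closest work is that of Perales [7, Lemma 3 and Proposition 8]. He shows, from the sign of the imaginary part of a logarithmic derivative, that convex combinations of stable polynomials are stable if they share a nonzero derivative in a nonnegative direction. He applies this to $\partial/\partial z_i+\partial/\partial z_j$, and then symmetrizes by finitely many random swaps, as in Marcus, Spielman and Srivastava [6, Lemma 3.5]. These results give the shortest earlier route to the Theorem that we know. To follow it, one first reduces (G) to half-planes, as Br\"and\'en and Wagner do in [4]. That step rests on the conformal invariance of G-nomials, which [10] derives from a structure theorem (the reduced form).
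\medskip
The proof in Part I needs neither the structure theorem, nor conformal invariance, nor any theory of stable polynomials. We let only $z_2$ vary, and divide by the common value of $P_0$ and $P_1$ at $z_2=z_1$. The zero of a convex combination is then the centre of gravity, with respect to the point $z_1$, of the zeros of $P_0$ and $P_1$. This treats discs, half-planes and exteriors of discs at once. Such centres of gravity are classical: they underlie Laguerre's theorem on polar derivatives [8, Part V, Chapter 2]. Our contribution is the observation that they give (a) immediately. For (b) we use random swaps as in [6], [7] (see also [1]), and include the short computation which is needed.
\medskip
Part I is a complete proof of the Theorem. Part II and the Appendix are not used in it; they reprove the compactness, the structure theorem and the characterizations of [10]. No result of [10] is assumed anywhere.
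\bigskip

\centerline{\bf I. Proof of the theorem.}
\bigskip
{\bf 1 Proposition} (convexity).
\medskip
{\sl Let $P_0,P_1\in G_n$ agree when $z_i=z_j$, where $i\ne j$. Then $P_\alpha=(1-\alpha)P_0+\alpha P_1$ belongs to $G_n$ for $0\le\alpha\le1$.}
\medskip
Only (G) is in question, and we may take $(i,j)=(1,2)$. Fix a circle, and call its sides $C'$, $C''$ in either order. Let $\Omega=(C')^n\times(C'')^n$, and let $K$ be the closure of $C''$ in the Riemann sphere. The function
$$ c=P_\alpha(z_1,z_1,z_3,\ldots,w_n) $$
is independent of $\alpha$, and has no zero in $\Omega$ because $P_0$ satisfies (G). On $\Omega$ we may thus write
$$ P_\alpha=c\,[1+k_\alpha(z_2-z_1)]\qquad,\qquad
k_\alpha={1\over c}\,{\partial P_\alpha\over\partial z_2}=(1-\alpha)k_0+\alpha k_1 $$
where $c$ and $k_\alpha$ do not involve $z_2$. As a function of $z_2$, therefore, $P_\alpha$ vanishes only at $\zeta_\alpha=z_1-1/k_\alpha$ (we put $\zeta_\alpha=\infty$ if $k_\alpha=0$). It suffices to show that $\zeta_\alpha\in K$.
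\medskip
For $\alpha=0,1$ this follows from (G) wherever $k_\alpha\ne0$. Such points are dense in $\Omega$, because $z_2$ occurs in $P_\alpha$. By continuity, $\zeta_0,\zeta_1\in K$ throughout $\Omega$.
\medskip
Since $z_1\notin K$, the M\"obius map $\zeta\mapsto1/(z_1-\zeta)$ sends $K$ onto a closed disc in $\C$. This disc contains $k_0$ and $k_1$, hence also $k_\alpha$. Thus $\zeta_\alpha\in K$.\qed
\medskip
This proves (a). To prove (b), let $S_k$ denote the operator which averages a polynomial over the permutations of $z_1,\ldots,z_k$. We write $x=(z_1,\ldots,w_n)$, and $x+s$ for the result of adding the number $s$ to every coordinate.
\medskip
{\bf 2 Lemma} (symmetrization).
\medskip
{\sl Every G-nomial is translation invariant: $P(x+s)=P(x)$. If $P\in G_n$, then $S_nP=P_\Sigma$.}
\medskip
We argue as in [10]. Let $X$ be the set where all $|z_i|=1$ and all $|w_j|=2$. For $x\in X$ the polynomial $s\mapsto P(x+s)$ has no root, so it is constant. The identity $P(x+s)=P(x)$ extends from $X$ to all $x$, because $X$ is a product of infinite sets.
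\medskip
If $P\in G_n$, then $P(0,\ldots,0,w_1,\ldots,w_n)$ is a multiple of $w_1\cdots w_n$ by homogeneity. Hence
$$ P(z,\ldots,z,w_1,\ldots,w_n)=P(0,\ldots,0,w_1-z,\ldots,w_n-z)=\prod_{j=1}^n(z-w_j) $$
where the constant factor is fixed by $P(1,\ldots,1,0,\ldots,0)=1$. So $S_nP$ and $P_\Sigma$ agree when $z_1=\ldots=z_n$. Both are linear combinations of the elementary symmetric functions of the $z_i$, and these have distinct degrees. Therefore $S_nP=P_\Sigma$.\qed
\medskip
{\bf 3 Lemma} (swaps).
\medskip
{\sl Let $\tau_j$ exchange $z_j$ and $z_{j+1}$, and put $T_j=(1+j\tau_j)/(j+1)$. Then}
$$ S_n=(T_1\cdots T_{n-1})(T_1\cdots T_{n-2})\cdots(T_1T_2)(T_1)\eqno{(1)} $$
\indent
Let $Q$ be symmetric in $z_1,\ldots,z_{k-1}$. For $i\le k$, let $Q_i$ be obtained from $Q$ by exchanging $z_i$ and $z_k$, so that $Q_k=Q$. For $j<k$, $\tau_j$ exchanges $Q_j$ and $Q_{j+1}$ and fixes the other $Q_i$. Thus $T_j$ sends $(j+1)Q_{j+1}$ to $jQ_j+Q_{j+1}$, and by descending induction on $j$
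$$ T_j\cdots T_{k-1}(kQ)=jQ_j+Q_{j+1}+\ldots+Q_k $$
For $j=1$ the right-hand side is $kS_kQ$. Hence $S_k=T_1\cdots T_{k-1}S_{k-1}$, which gives (1).\qed
\medskip
{\bf 4 Corollary} (contractibility).
\medskip
{\sl $P_\Sigma$ belongs to $G_n$, and there is a contraction of $G_n$ to $P_\Sigma$ which leaves $P_\Sigma$ fixed.}
\medskip
For $0\le t\le1$, let $H_t$ be the product (1) with each $T_j$ replaced by $(1-t)+tT_j$. If $P\in G_n$, then $\tau_jP\in G_n$, and the two agree when $z_j=z_{j+1}$. By Proposition 1, each factor of $H_t$ therefore maps $G_n$ into itself. Now $H_0P=P$, and $H_1P=P_\Sigma$ by Lemmas 2 and 3. Since $G_n$ is not empty, $P_\Sigma\in G_n$. Finally, $H_tP$ is continuous in $(t,P)$, and each factor of $H_t$ fixes $P_\Sigma$.\qed
\medskip
The Theorem is now proved. [Grace's theorem was not used: it is the assertion $P_\Sigma\in G_n$.]
\bigskip

\centerline{\bf II. Further results.}
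\bigskip
{\bf 5 Proposition} (compactness).
\medskip
{\sl The set $G_n$ is compact.}
\medskip
By Hurwitz's theorem, a locally uniform limit of zero-free holomorphic functions on a connected open set is zero-free or identically zero. A limit of elements of $G_n$ contains the term $z_1\cdots z_n$, so it has no zero in any of the sets $(C')^n\times(C'')^n$. Thus $G_n$ is closed.
\medskip
Let $P\in G_n$, let $e=(1,\ldots,1,0,\ldots,0)$, and let $x$ have all coordinates of modulus $\le1/2$. The polynomial $t\mapsto P(e+tx)$ has degree $\le n$ and equals 1 at $t=0$. It has no root with $|t|<1$, as one sees by applying (G) to the line ${\rm Re}\,z=1/2$. Factoring it gives $|P(e+x)|\le2^n$. This bound on a fixed polydisc shows that $G_n$ is bounded.\qed
\medskip
The characterizations in [10] involve the following condition.
\medskip
(G$_0$) {\sl $P\ne0$ whenever all the $z_i$ lie on a circle $\Gamma'$ and all the $w_j$ on a circle $\Gamma''$, where $\Gamma'$, $\Gamma''$ are disjoint and are not both straight lines.}
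\medskip\noindent
Condition (G) implies (G$_0$): if $\Gamma'$, say, is proper, then a nearby concentric circle separates it from $\Gamma''$.
\medskip
{\bf 6 Lemma} (degree).
\medskip
{\sl Suppose that the MA-nomial $P(z_1,\ldots,z_m,w_1,\ldots,w_n)$ satisfies (G$_0$), and that every variable occurs in it. Then $m=n$, and $P$ is translation invariant and homogeneous of degree $n$.}
\medskip
The proof of translation invariance in Lemma 2 used only (G$_0$). We next repeat the argument of [10, Lemma 11]. Call the variables $x_1,\ldots,x_N$, where $N=m+n$, and define the polynomials
$$ \tilde P(x)=x_1\cdots x_N\,P(1/x_1,\ldots,1/x_N)\qquad,\qquad R(x)=\prod_{i=1}^N\tilde P(x-x_i) $$
Since $x_i$ occurs in $P$, $\tilde P$ is not identically zero on the hyperplane $x_i=0$. So $R$ is not the zero polynomial. Take $x$ in the set $X$ of Lemma 2, with $R(x)\ne0$. Then $\tilde P(x+s)\ne0$ when $s$ is one of the $-x_i$. For all other $s$ the same holds by (G$_0$), because inversion sends two disjoint proper circles to disjoint circles, at most one of which is a line. Hence $\tilde P(x+s)$ is constant in $s$. The polynomial $R(x)[\tilde P(x+s)-\tilde P(x)]$ thus vanishes for $x\in X$, hence identically, and $\tilde P$ is translation invariant.
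\medskip
The group $SL_2(\C)$ acts on MA-nomials, on the right, by
$$ (P|g)(x)=P\Big({ax_1+b\over cx_1+d},\ldots,{ax_N+b\over cx_N+d}\Big)\prod_{i=1}^N(cx_i+d)\qquad,\qquad g=\pmatrix{a&b\cr c&d\cr} $$
The translation invariance of $P$ and of $\tilde P$ says that $P$ is fixed by the upper and by the lower triangular matrices with unit diagonal. These generate the group. Taking $g$ diagonal we get $P(\lambda^2x)=\lambda^NP(x)$, so $P$ is homogeneous of degree $N/2$. By (G$_0$), $P\ne0$ when all $z_i=1$ and all $w_j=0$, so some monomial of $P$ contains only $z$'s, and $N/2\le m$. In the same way $N/2\le n$. Therefore $m=n=N/2$.\qed
\medskip
{\bf 7 Proposition} (concentric circles).
\medskip
{\sl Let the MA-nomial $P(z_1,\ldots,z_n,w_1,\ldots,w_n)$ be translation invariant and homogeneous of degree $n$. Suppose that $P\ne0$ whenever
$$ 0<|z_1|=\ldots=|z_n|<|w_1|=\ldots=|w_n| $$
Then $P$ is a G-nomial.}
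\medskip
Consider the polynomial
$$ F(z_1,\ldots,z_n,u_1,\ldots,u_n)=u_1\cdots u_n\,P(z_1,\ldots,z_n,1/u_1,\ldots,1/u_n) $$
By hypothesis $F\ne0$ when all its arguments have the same modulus $r$, with $0<r<1$. Also
$$ F(0)=P(0,\ldots,0,1,\ldots,1)=P(1,\ldots,1,2,\ldots,2)\ne0 $$
By Lemma A1, $F$ has no zero in the open unit polydisc. So $P\ne0$ when $|z_i|<1<|w_j|$ for all $i,j$. Any configuration separated by a circle is brought to this position by a M\"obius map, whose pole can be chosen at a point on the side of the $w_j$ and distinct from them. The identity (2) of Proposition A2 then gives (G).\qed
\medskip
{\bf 8 Corollary} (characterization and structure).
\medskip
{\sl For any MA-nomial, (G$_0$) is equivalent to (G). When they hold, and the variables which do not occur are discarded, $P$ is a nonzero multiple of a reduced G-nomial and has the properties listed in Proposition A2.}
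\medskip
Let $P$ satisfy (G$_0$). Discarding the variables which do not occur preserves (G$_0$), and restoring them preserves (G). If no variable is left, $P$ is a nonzero constant. Otherwise Lemma 6 shows that Propositions 7 and A2 apply. The coefficient of $z_1\cdots z_n$ is $P(1,\ldots,1,0,\ldots,0)$, which is not zero.\qed
\medskip
[Proposition 5 is Proposition 6 of [10]. Proposition 7 and Corollary 8, with Lemma 2, contain its Propositions 3, 5, 12 and 13.]
\bigskip

\centerline{\bf A. Appendix.}
\bigskip
The first lemma is a classical fact about polydiscs (see [9] for stronger statements). It does the work of the Flattened Tube Theorem in [10].
\medskip
{\bf A1 Lemma} (tori).
\medskip
{\sl If a polynomial $F$ has no zero on the tori $|x_1|=\ldots=|x_N|=r$ with $0\le r<1$, then it has none in the open unit polydisc.}
\medskip
Let $\mu(r)$ and $\nu(r)$ be the minima of $|F|$ on the closed polydisc and on the torus of radius $r$. Both are continuous in $r$. If the lemma fails, there is a least $\rho<1$ with $\mu(\rho)=0$, and $\rho>0$ since $F(0)\ne0$. For $r<\rho$ the maximum principle, applied to $1/F$ in one variable at a time, gives $\mu(r)=\nu(r)$. Hence $\nu(\rho)=0$, contrary to the hypothesis.\qed
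\medskip
The next statement is Proposition A2 of [10], with its conformal invariance corollary; it is also a case of the first fundamental theorem of invariant theory. We keep Ruelle's induction, but replace his infinite sequence of approximations by one average.
\medskip
{\bf A2 Proposition} (reduced form).
\medskip
{\sl Let the MA-nomial $P(z_1,\ldots,z_n,w_1,\ldots,w_n)$ be translation invariant and homogeneous of degree $n$. Then $P$ is a linear combination of the products $\prod_j(z_j-w_{\pi(j)})$. Consequently, if $\phi(z)=(az+b)/(cz+d)$ with $ad-bc\ne0$,}
$$ P(\phi(z_1),\ldots,\phi(w_n))=P(z_1,\ldots,w_n)\prod_{j=1}^n{ad-bc\over(cz_j+d)(cw_j+d)}\eqno{(2)} $$
\indent
Let $V_n$ be the space of such $P$, and $E_n\subset V_n$ the span of the products. We have $V_0=E_0=\C$. Let $n\ge1$ and assume $V_{n-1}=E_{n-1}$. The space $V_n$ is stable under all permutations of the $2n$ variables. If $P\in V_n$ and $\tau$ exchanges some $z_i$ with some $w_j$, then
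$$ P-\tau P=(z_i-w_j)\,Q $$
where $Q$ is a MA-nomial in the other variables. As a quotient of translation invariant homogeneous polynomials, $Q$ lies in $V_{n-1}=E_{n-1}$. Therefore $\tau P\equiv P$ modulo $E_n$.
\medskip
These exchanges generate all permutations of the $2n$ variables. So $P$ is congruent modulo $E_n$ to each of its permuted copies, and hence to their average. The average is a multiple of the elementary symmetric function of degree $n$. It is zero, because its value at $(1,\ldots,1)$ is $P(1,\ldots,1)=P(0,\ldots,0)=0$. Thus $P\in E_n$.
\medskip
Finally, (2) holds for each product, since
$$ \phi(z)-\phi(w)={(ad-bc)(z-w)\over(cz+d)(cw+d)} $$
and it follows for $P$ by linearity.\qed
\bigskip

{\bf References.}
\medskip

[1] O. Angel and A.E. Holroyd. ``Perfect shuffling by lazy swaps.'' Electron. Commun. Probab. {\bf 23} (2018); arXiv:1802.05200.

[2] J. Borcea and P. Br\"and\'en. ``The Lee-Yang and P\'olya-Schur programs. II. Theory of stable polynomials and applications.'' Comm. Pure Appl. Math. {\bf 62},1595-1631(2009).

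[3] J. Borcea, P. Br\"and\'en and T.M. Liggett. ``Negative dependence and the geometry of polynomials.'' J. Amer. Math. Soc. {\bf 22},521-567(2009).

[4] P. Br\"and\'en and D.G. Wagner. ``A converse to the Grace-Walsh-Szeg\H{o} theorem.'' Math. Proc. Cambridge Philos. Soc. {\bf 147} (2009); arXiv:0809.3225.

[5] T.M. Liggett. ``Distributional limits for the symmetric exclusion process.'' Stochastic Process. Appl. {\bf 119} (2009); arXiv:0710.3606.

[6] A.W. Marcus, D.A. Spielman and N. Srivastava. ``Interlacing families IV: Bipartite Ramanujan graphs of all sizes.'' SIAM J. Comput. {\bf 47},2488-2509(2018).

[7] D. Perales. ``The generalized finite free rectangular convolution preserves polynomials with all nonnegative roots.'' arXiv:2612.08452 (2026).

[8] G. P\'olya and G. Szeg\H{o}. {\it Problems and theorems in analysis II.} Springer, Berlin, 1976.

[9] W. Rudin. {\it Function theory in polydiscs.} Benjamin, New York, 1969.

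[10] D. Ruelle. ``Grace-like polynomials.'' arXiv:math-ph/0009030 (2000).

[11] D.G. Wagner. ``Multivariate stable polynomials: theory and applications.'' Bull. Amer. Math. Soc. {\bf 48},53-84(2011).

\end
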